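\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{con}[thm]{Condition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\rem}{\noindent\textbf{Remark.}\,\,}
\def\qed{\unskip\nobreak\hskip1em $\Box$\medskip}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ran}{\mathrm{Ran\,}}
\newcommand{\supp}{\mathrm{supp\,}}
\renewcommand{\Im}{\mathrm{Im\,}}
\renewcommand{\Re}{\mathrm{Re\,}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf A short proof of quasi-exponential decay\\[1mm]
from Mourre's inequality}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cattaneo, Graf and Hunziker derived from Mourre's inequality a
quasi-exponential decay law for perturbed embedded eigenstates. We give a short,
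self-contained proof of their theorem under the same hypotheses. The Hamiltonian
is replaced by a bounded dissipative operator. One differential identity then
yields both the regularity of the eigenvector and the decay of a memory kernel,
and the resonance is read off from a scalar convolution equation. No theorem on
boundary values of resolvents is needed. Except at the lowest order, the
logarithm in the original remainder estimate disappears.
\end{abstract}

\section{Introduction and results}
\label{sec:1}

An eigenvalue $\lambda$ lying inside the continuous spectrum of a Hamiltonian
$H$ will as a rule not survive the passage to
\[H_\kappa=H+\kappa V\,,\]
however small $\kappa\neq0$ may be. What remains of the eigenvector is a
long-lived state whose survival amplitude follows $e^{-i\lambda_\kappa t}$, up
to a small error, for some complex $\lambda_\kappa$ near $\lambda$. For
deformation analytic Hamiltonians this was shown by Hunziker \cite{Hu}.
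Cattaneo, Graf and Hunziker \cite{CGH} replaced analyticity by Mourre's
inequality \cite{Mo} and the existence of finitely many commutators.

Their proof has three parts. The regularity of the eigenvector is obtained from
a regularized expansion in multiple commutators. The resolvent smoothness
theorem of Jensen, Mourre and Perry \cite{JMP} is then applied to a reduced
Hamiltonian. Finally the Feshbach function is compared with its Taylor
polynomial, by a contour deformation and inductive $L^1$-estimates of the
derivatives of the error. Related decay laws are found in
\cite{SW,MS,CS,JN,CJN,KM}, where local decay or resolvent smoothness is a
hypothesis of the abstract theory. The present note gives a direct proof of the
theorem of \cite{CGH}. It quotes no result of Mourre theory, and relies only on
the elementary calculus of commutators and the Helffer--Sj\"ostrand formula.

We first fix the setting. Let $H$ and $A$ be self-adjoint operators on a Hilbert
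space $\mathcal H$ with
\begin{equation}
e^{isA}\D(H)\subset\D(H)\,,\qquad(s\in\mathbb R)\,.
\label{inv}
\end{equation}
Domains carry their graph norms. For an $H$-bounded symmetric or antisymmetric
operator $X$ we say that $[X,A]$ exists if the form $(X^*u,Av)-(Au,Xv)$ on
$\D(H)\cap\D(A)$ is that of an $H$-bounded operator. Iteration defines
$\ad^{(j)}_A(X)=[\ad^{(j-1)}_A(X),A]$, with $\ad^{(0)}_A(X)=X$. Spectral
projections are written as $E_\Delta(H)$, $E_\Delta(A)$.

\begin{con}\label{cond}
\begin{itemize}
\item[a)] $\lambda$ is a simple eigenvalue of $H$, with normalized eigenvector
$\varphi$ and eigenprojection $P=1-\bar P$. The operator $V$ is symmetric and
$H$-bounded.
\item[b)] Eq.~(\ref{inv}) holds, and $\ad^{(j)}_A(H)$, $\ad^{(j)}_A(V)$ exist
for $j\le\nu$.
\item[c)] For some open interval $\Delta\ni\lambda$, some $\theta>0$ and some
compact $K$,
\begin{equation}
E_\Delta(H)i[H,A]E_\Delta(H)\ge\theta E_\Delta(H)+K\,.
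\label{mourre}
\end{equation}
\end{itemize}
\end{con}

The Fermi Golden Rule is expressed through the function
\[F(z)=(\eta,(z-H)^{-1}\eta)\,,\qquad\eta=\bar PV\varphi\,,\]
which is called $F(z,0)$ in \cite{CGH}.

\begin{thm}\label{main}
Let $n\ge0$ be an integer and assume Condition \ref{cond} with $\nu\ge n+5$.
Then $F(\lambda+i0)=\lim_{y\downarrow0}F(\lambda+iy)$ exists. Suppose that
\begin{equation}
\Im F(\lambda+i0)<0\,.
\label{fgr}
\end{equation}
There is an open interval $J$, $\lambda\in J\subset\Delta$, such that for every
$g\in C_0^\infty(J)$ with $g=1$ near $\lambda$, and all small $\kappa\ne0$,
\begin{equation}
(\varphi,e^{-iH_\kappa t}g(H_\kappa)\varphi)
=a(\kappa)e^{-i\lambda_\kappa t}+b(\kappa,t)\,,\qquad(t\ge0)\,.
\label{law}
\end{equation}
Here $\Im\lambda_\kappa<0$,
\begin{equation}
\lambda_\kappa=\lambda+\kappa(\varphi,V\varphi)+\kappa^2F(\lambda+i0)
+o(\kappa^2)\,,
\label{exp}
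\end{equation}
$|a(\kappa)-1|\le C\kappa^2$, and
\begin{equation}
|b(\kappa,t)|\le
\begin{cases}
C\kappa^2(1+t)^{-n}\,,&(n\ge1)\,,\\
C\kappa^2\min\bigl(|\log|\kappa||,\,1+t\bigr)\,,&(n=0)\,.
\end{cases}
\label{rest}
\end{equation}
\end{thm}

\rem Theorem 1.2 of \cite{CGH} asserts (\ref{law}, \ref{exp}) for some $g$, with
$|b|$ bounded by both $C\kappa^2|\log|\kappa||(1+t)^{-n}$ and
$C\kappa^2(1+t)^{-(n-1)}$. These bounds follow from (\ref{rest}) for every
$n\ge0$.\medskip

The proof uses two auxiliary results. Let $C^m(A)$ be the set of bounded
operators $X$ for which $s\mapsto e^{isA}Xe^{-isA}$ is strongly $C^m$. The
$j$-th derivative at $s=0$ is $(-i)^j\ad_A^{(j)}(X)$, and the norm is
$\sum_{j\le m}\|\ad^{(j)}_A(X)\|/j!$. For vectors we put
$\|u\|_j=\|(A+i)^ju\|$.

\begin{prop}\label{decay}
Let $M\in C^m(A)$, $m\ge2$, and suppose that for some $\gamma,\delta>0$
\begin{equation}
\Im M\le0\,,\qquad i[\Re M,A]-\gamma\,\Im M\ge\delta\,.
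\label{diss}
\end{equation}
Then, for $u,v\in\D(A^{m-1})$ and $t\ge0$,
\[|(u,e^{-iMt}v)|\le C(1+t)^{1-m}\|u\|_{m-1}\|v\|_{m-1}\,,\]
where $C$ depends only on $m,\gamma,\delta$ and on a bound for
$\|M\|_{C^m(A)}$.
\end{prop}

\begin{prop}\label{reg}
Condition \ref{cond} with $\nu\ge2$ implies $\varphi\in\D(A^{\nu-2})$.
\end{prop}

Proposition \ref{decay} is a dissipative variant of known local decay estimates
\cite{JMP,BGS,HSS}. Proposition \ref{reg} is Theorem 1.4 of \cite{CGH} for a
simple eigenvalue, see also \cite{Ca}. The optimal result,
$\varphi\in\D(A^{\nu-1})$, is in \cite{FMS,MW}. The proofs of regularity in
\cite{CGH,FMS,MW} are of Froese--Herbst type. Here both propositions are derived
from one identity, Eq.~(\ref{key}) below.

Several ingredients are borrowed. Differentiating a truncated commutator series
with respect to its parameter is the method of \cite{Mo,JMP}; we apply it to the
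semigroup itself. Inequalities like (\ref{diss}) belong to dissipative Mourre
theory \cite{Ro,BR}. A bounded function of $H$ is used in \cite{MW}, an embedded
eigenvalue is removed by a finite rank term in \cite{AHS}, and absorbing terms
are a common tool in scattering theory, e.g.\ \cite{NZ}. Studying an equation of
motion for the amplitude is the Weisskopf--Wigner approach, made rigorous in
\cite{SW,MS,CS}. Lemma \ref{split} is a version, for complex frequency, of the
singular local decay estimate of \cite[Prop.~2.1]{SW}, and weighted convolution
algebras are classical in renewal theory.

The two propositions are proved in Section \ref{sec:2} and the theorem in
Section \ref{sec:3}. From now on $\lambda=0$, $\kappa$ is small, and $c,C$
denote positive constants independent of $\kappa$ and $t$.

\section{Proofs of the auxiliary results}
\label{sec:2}

The idea is that of spectral deformation. By (\ref{diss}), the imaginary part of
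$e^{-\eps A}Me^{\eps A}$ is formally below $-c\eps$ for small $\eps>0$. That
operator need not exist, but its Taylor polynomial in $\eps$ does, and the error
made in using it can be integrated.

We use the following standard facts \cite[Chs.~5, 6]{ABG}. The space $C^m(A)$ is
a Banach algebra, stable under adjoints and bounded inverses, and $[\,\cdot\,,A]$
obeys the Leibniz rule. This algebra acts continuously on $\D(A^m)$ and contains
$(\psi,\cdot)\psi$ for $\psi\in\D(A^m)$. By (\ref{inv}), $e^{isA}$ is a strongly
continuous group on $\D(H)$, and $\D(H)\cap\D(A)$ is dense there.
Differentiating matrix elements, one thus sees from Condition \ref{cond} b) that
$e^{isA}Xe^{-isA}:\D(H)\to\mathcal H$ is strongly $C^\nu$ in $s$ for $X=H,V$,
with derivatives $(-i)^j\ad_A^{(j)}(X)$ at $s=0$.

\begin{lem}\label{fc}
If $f\in C_0^\infty(\mathbb R)$, then $f(H_\kappa)\in C^\nu(A)$ and
$\|f(H_\kappa)-f(H)\|_{C^\nu(A)}\le C|\kappa|$.
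\end{lem}
\noindent{\bf Proof.} For non-real $z$ in a bounded set,
$R_\kappa=(z-H_\kappa)^{-1}:\mathcal H\to\D(H)$ has norm at most
$C|\Im z|^{-1}$, and $[R_\kappa,A]=R_\kappa[H_\kappa,A]R_\kappa$. By the Leibniz
rule, $R_0$ and $\kappa^{-1}(R_\kappa-R_0)=R_\kappa VR_0$ therefore have
$C^\nu(A)$-norms at most $C|\Im z|^{-\nu-2}$. Now insert this into the
Helffer--Sj\"ostrand formula \cite[Sect.~2.2]{Da},
\[f(H_\kappa)=-\frac1\pi\int\bar\partial\tilde f(z)R_\kappa\,dx\,dy\,,\]
where $\tilde f$ is a compactly supported extension of $f$ with
$\bar\partial\tilde f=O(|\Im z|^{\nu+2})$.\qed

We next make the Hamiltonian bounded, and absorbing away from $0$. As an
interval $J\ni0$ shrinks to $\{0\}$, the projection $E=E_J(H)-P$ tends strongly
to zero. So we can fix a bounded open interval $J$, $0\in J\subset\Delta$, with
$\|EKE\|\le\theta/2$. Let $g\in C_0^\infty(J)$ equal $1$ near $0$. Choose a real
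$h\in C_0^\infty(\mathbb R)$ with $h(x)=x$ on $J$, and $\chi\in C_0^\infty(J)$
with $0\le\chi\le1$ and $\chi=1$ on $\supp g$. Set
\[\ell=h-i(1-\chi)\,,\qquad L_\kappa=\ell(H_\kappa)\,.\]
Then $\Im\ell\le0$, $\ell(x)=x$ on $\supp g$, and $\ell$ vanishes only at $0$.
Lemma \ref{fc} applies to $L_\kappa$ because $\ell+i\in C_0^\infty(\mathbb R)$.

\begin{lem}\label{glob}
$L_0-iP$ satisfies the inequalities (\ref{diss}) with $\delta=\theta/4$ and some
$\gamma>0$.
\end{lem}
\noindent{\bf Proof.} The operator $Y=H-h(H)$ is symmetric and $YE=0$. Since
$i[Y,A]=\lim_{s\to0}s^{-1}[Y,e^{isA}]$ strongly on $\D(H)$, we have $E[Y,A]E=0$.
By (\ref{mourre}), the bounded operator $B=i[h(H),A]$ thus satisfies
$EBE\ge\frac\theta2E$. The Cauchy--Schwarz inequality for the remaining blocks
of $B$ gives $B+\gamma(1-E)\ge\theta/4$ for large $\gamma$. Finally,
$\Re(L_0-iP)=h(H)$ and $-\Im(L_0-iP)=1-\chi(H)+P\ge1-E$.\qed

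Now let $M$ be as in Proposition \ref{decay} and define
\[M_\eps=\sum_{j=0}^{m-1}\frac{\eps^j}{j!}\,\ad_A^{(j)}(M)\,.\]
We have $-\Im M_\eps=-\Im M+\eps\,i[\Re M,A]+O(\eps^2)$. By (\ref{diss}) this is
at least $\delta\eps/2$ for $0<\eps\le\eps_0$, with a small
$\eps_0\le1/\gamma$. For such $\eps$,
\begin{equation}
\|e^{-iM_\eps t}\|\le e^{-\delta\eps t/2}\quad(t\ge0)\,,\qquad
\|M_\eps^{-1}\|\le\frac2{\delta\eps}\,.
\label{bounds}
\end{equation}
For a differentiable family $X_\eps\in C^1(A)$ put
$\nabla X_\eps=\partial_\eps X_\eps-[X_\eps,A]$. Call a vector \emph{localized}
in $I$ if it lies in $\Ran E_I(A)$. For $u,v$ localized in bounded intervals,
\begin{equation}
\frac d{d\eps}(e^{\eps A}u,X_\eps e^{-\eps A}v)
=(e^{\eps A}u,(\nabla X_\eps)e^{-\eps A}v)\,.
\label{key}
\end{equation}
For $X_\eps=M_\eps$ all terms of $\nabla X_\eps$ but one cancel:
\begin{equation}
\nabla M_\eps=-\frac{\eps^{m-1}}{(m-1)!}\,\ad_A^{(m)}(M)\,.
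\label{nabla}
\end{equation}
Since $\nabla$ obeys the Leibniz rule, we also have
\begin{align}
\nabla e^{-iM_\eps t}&=-i\int_0^te^{-iM_\eps(t-s)}(\nabla M_\eps)
e^{-iM_\eps s}ds\,,\label{duh}\\
\nabla M_\eps^{-1}&=-M_\eps^{-1}(\nabla M_\eps)M_\eps^{-1}\,.\label{res}
\end{align}

\noindent{\bf Proof of Proposition \ref{decay}.} As $\|e^{-iMt}\|\le1$, we may
assume $t\ge1$. Cutting $u$ and $v$ off to $|A|\le\delta t/8$ changes the matrix
element by at most $Ct^{1-m}\|u\|_{m-1}\|v\|_{m-1}$. It thus suffices to treat
unit vectors localized in $[-\delta t/8,\delta t/8]$, for which
$\|e^{\eps A}u\|\|e^{-\eps A}v\|\le e^{\delta\eps t/4}$. Integrate (\ref{key})
for $X_\eps=e^{-iM_\eps t}$ from $0$ to $\eps_0$. By (\ref{bounds}, \ref{nabla},
\ref{duh}),
\[|(u,e^{-iMt}v)|\le e^{-\delta\eps_0t/4}
+Ct\int_0^{\eps_0}\eps^{m-1}e^{-\delta\eps t/4}d\eps\le Ct^{1-m}\,.\]
This is the claim.\qed

\noindent{\bf Proof of Proposition \ref{reg}.} We do not yet know that $P$ is
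regular, so we approximate it. Let $\psi=E_{[-r,r]}(A)\varphi$ and
$Q=(\psi,\cdot)\psi$, with $r$ so large that $\psi\ne0$ and
$\gamma\|Q-P\|\le\theta/8$. By Lemmas \ref{fc} and \ref{glob},
\[M=L_0-iQ\]
lies in $C^\nu(A)$ and satisfies (\ref{diss}) with $\delta=\theta/8$. It is
injective. Indeed, if $Mu=0$, then $(u,Qu)\le-\Im(u,Mu)=0$, so $Qu=0$ and
$\ell(H)u=0$. Hence $u$ is a multiple of $\varphi$, and $u=0$ because
$(\psi,\varphi)=\|\psi\|^2\neq0$.

The vector $v=M\varphi=-iQ\varphi$ is localized in $[-r,r]$. With $m=\nu$, set
\[\varphi_\eps=M_\eps^{-1}e^{-\eps A}v\,.\]
Then $M_\eps(\varphi_\eps-\varphi)=(e^{-\eps A}-1)v-(M_\eps-M)\varphi=O(\eps)$,
so $\varphi_\eps$ is bounded by (\ref{bounds}). It follows that
$M(\varphi_\eps-\varphi)\to0$ as $\eps\downarrow0$. Since $M$ is injective,
$\varphi_\eps\to\varphi$ weakly.

Let $u$ be a unit vector localized in $[-2R,-R]$, $R\ge1$, so that
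$\|e^{\eps A}u\|\le e^{-\eps R}$. By (\ref{key}, \ref{res}) and (\ref{bounds},
\ref{nabla}),
\[\Bigl|\frac d{d\eps}(e^{\eps A}u,\varphi_\eps)\Bigr|
=|(e^{\eps A}u,M_\eps^{-1}(\nabla M_\eps)\varphi_\eps)|
\le C\eps^{\nu-2}e^{-\eps R}\,.\]
Integration from $0$ to $\eps_0$ gives
$|(u,\varphi)|\le Ce^{-\eps_0R}+CR^{1-\nu}$, with $C$ independent of $u$ and
$R$. Hence
\[\|E_{[-2R,-R]}(A)\varphi\|\le CR^{1-\nu}\,.\]
The same bound holds for $[R,2R]$, because the hypotheses are preserved under
$(H,A,\Delta)\to(-H,-A,-\Delta)$. Summation over $R=1,2,4,\ldots$ shows
$\varphi\in\D(A^{\nu-2})$.\qed

\section{Construction of the resonance and decay law}
\label{sec:3}

In this section $\nu=n+5$. We derive an equation with memory for the amplitude
\[\alpha(t)=(\varphi,e^{-iH_\kappa t}g(H_\kappa)\varphi)\,,\]
define the resonance by cutting off the memory at a time of the order of the
lifetime, and then solve the equation. We write
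$(f_1*f_2)(t)=\int_0^tf_1(t-s)f_2(s)ds$ and
$\|f\|_{(p)}=\sup_{t\ge0}(1+t)^p|f(t)|$.

\begin{lem}\label{memory}
With $\beta=(\varphi,L_\kappa\varphi)$, the amplitude satisfies
\begin{equation}
\alpha'=-i\beta\alpha-k*\alpha+q\,,\qquad(t\ge0)\,,
\label{volt}
\end{equation}
for continuous functions $k,q$, and
\begin{equation}
|\alpha(0)-1|+\|k\|_{(n+2)}+\|q\|_{(n+2)}\le C\kappa^2\,.
\label{small}
\end{equation}
\end{lem}
\noindent{\bf Proof.} Since $\ell(x)=x$ on $\supp g$, we have
\[e^{-iH_\kappa t}g(H_\kappa)\varphi=e^{-iL_\kappa t}g(H_\kappa)\varphi
=\alpha(t)\varphi+\xi(t)\,,\qquad\xi(t)\in\Ran\bar P\,.\]
Put $N_\kappa=\bar PL_\kappa\bar P-iP$, $v=\bar PL_\kappa\varphi$ and
$w=\bar PL_\kappa^*\varphi$. The two components obey
\[i\alpha'=\beta\alpha+(w,\xi)\,,\qquad i\xi'=N_\kappa\xi+\alpha v\,.\]
Solving the second equation by Duhamel's formula gives (\ref{volt}) with
\begin{equation}
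k(t)=(w,e^{-iN_\kappa t}v)\,,\qquad q(t)=-i(w,e^{-iN_\kappa t}\xi(0))\,.
\label{kq}
\end{equation}
By Proposition \ref{reg}, $P\in C^{n+3}(A)$. By Lemma \ref{fc}, $N_\kappa$
differs from $N_0=L_0-iP$ by $O(\kappa)$ in $C^{n+3}(A)$. Since
$\Im N_\kappa\le0$, Lemma \ref{glob} shows that $N_\kappa$ satisfies
(\ref{diss}) with $\delta=\theta/8$. The vectors $v$, $w$ and
$\xi(0)=\bar Pg(H_\kappa)\varphi$ vanish at $\kappa=0$, so they are $O(\kappa)$
in $\D(A^{n+2})$, again by Lemma \ref{fc} and Proposition \ref{reg}. Proposition
\ref{decay} with $m=n+3$ now bounds $k$ and $q$. Finally $|g(x)-1|\le Cx^2$
gives $|\alpha(0)-1|\le C\|H_\kappa\varphi\|^2=C\kappa^2\|V\varphi\|^2$.\qed

\begin{lem}\label{pole}
The limit $F(i0)$ exists. For $T=c\kappa^{-2}$ with a suitable $c>0$, the
equation
\begin{equation}
\mu=\beta-i\int_0^Tk(s)e^{i\mu s}ds
\label{mu}
\end{equation}
has a solution with $|\Im\mu|\le1/T$ and
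$\mu=\kappa(\varphi,V\varphi)+\kappa^2F(i0)+o(\kappa^2)$.
\end{lem}
\noindent{\bf Proof.} The functions $\ell_1(x)=\ell(x)/x$ and
$\ell_2(x)=(\ell(x)-x)/x^2$ equal $1$ and $0$, respectively, near $x=0$. They
are continuous and vanish at infinity, so $\ell_j(H_\kappa)\to\ell_j(H)$ in norm
as $\kappa\to0$. From $H_\kappa\varphi=\kappa V\varphi$ we get
$v=\kappa\bar P\ell_1(H_\kappa)V\varphi$ and
$w=\kappa\bar P\ell_1(H_\kappa)^*V\varphi$, as well as
\[\beta=\kappa(\varphi,V\varphi)+\kappa^2(V\varphi,\ell_2(H_\kappa)V\varphi)
=\kappa(\varphi,V\varphi)+\kappa^2(\eta,\ell_2(H)\eta)+o(\kappa^2)\,.\]
By (\ref{kq}), for each $t$,
\[\kappa^{-2}k(t)\longrightarrow
k_0(t)=(\eta,\ell_1(H)^2e^{-i\ell(H)t}\eta)\,.\]

Choose $c$ so that $|\Im\beta|+3\|k\|_{L^1}\le1/T$ for all small $\kappa$. For
$\mu$ in the disc $|\mu-\beta|\le3\|k\|_{L^1}$ we have $|\Im\mu|\le1/T$, whence
$|e^{i\mu s}|\le3$ on $[0,T]$. The right side of (\ref{mu}) therefore maps this
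disc into itself, and has a fixed point by Brouwer's theorem.

As $\kappa\to0$ we have $\mu\to0$ and $T\to\infty$. By (\ref{small}) and
dominated convergence, $\kappa^{-2}(\mu-\kappa(\varphi,V\varphi))$ tends to
\[(\eta,\ell_2(H)\eta)-i\int_0^\infty k_0(s)ds
=\lim_{y\downarrow0}
\Bigl(\eta,\Bigl(\ell_2+\frac{\ell_1^2}{iy-\ell}\Bigr)(H)\,\eta\Bigr)\,,\]
where we inserted a factor $e^{-ys}$ into the convergent integral. It remains to
note that
\[\ell_2(x)+\frac{\ell_1(x)^2}{iy-\ell(x)}-\frac1{iy-x}=O(y)\]
uniformly in $x$. Indeed, the left side is zero for $x$ in a fixed neighborhood
of $0$. Outside of it, it vanishes at $y=0$, and its denominators are bounded
away from zero for $y\ge0$. So $F(i0)$ exists and equals the above limit.\qed

We assume (\ref{fgr}) from now on and set $\lambda_\kappa=\mu$. Then (\ref{exp})
holds, and
\begin{equation}
c/T\le-\Im\mu\le1/T\,.
\label{width}
\end{equation}
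Let $e_\mu(t)=e^{-i\mu t}$. Writing $\int_0^t=\int_0^T-\int_t^T$ splits any
convolution with $e_\mu$ into a multiple of $e_\mu$ and a remainder:
\begin{equation}
\begin{gathered}
e_\mu*f=\langle f\rangle e_\mu-f^\sharp\,,\\
\langle f\rangle=\int_0^Tf(s)e^{i\mu s}ds\,,\qquad
f^\sharp(t)=\int_t^Tf(s)e^{-i\mu(t-s)}ds\,.
\end{gathered}
\label{dec}
\end{equation}

\begin{lem}\label{split}
For $p>1$ we have $|\langle f\rangle|\le C_p\|f\|_{(p)}$ and
\[|f^\sharp(t)|\le C_p\|f\|_{(p)}\min(1+t,T)\,(1+t)^{-p}\,.\]
In particular, $\|f^\sharp\|_{(p-1)}\le C_p\|f\|_{(p)}$.
\end{lem}
\noindent{\bf Proof.} Let $\|f\|_{(p)}=1$. For $t\le T$, (\ref{width}) gives
\[|f^\sharp(t)|\le3\int_t^\infty(1+s)^{-p}ds\le C_p(1+t)^{1-p}\,.\]
This also covers $\langle f\rangle=f^\sharp(0)$. For $T\le s\le t$ we have
$(1+t)/(1+s)\le1+(t-s)/T$. Hence, for $t>T$,
\[|f^\sharp(t)|\le(1+t)^{-p}\int_0^\infty(1+\tau/T)^pe^{-c\tau/T}d\tau
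=C_pT(1+t)^{-p}\,.\]
The two cases together prove the lemma.\qed

\noindent{\bf Proof of Theorem \ref{main}.} Eq.~(\ref{mu}) says that
$i(\mu-\beta)=\langle k\rangle$. So (\ref{volt}) reads
$\alpha'+i\mu\alpha=\langle k\rangle\alpha-k*\alpha+q$. We integrate this and
use $\langle k\rangle e_\mu-e_\mu*k=k^\sharp$ to obtain
\begin{equation}
\alpha=\alpha(0)e_\mu+e_\mu*q+k^\sharp*\alpha\,.
\label{renew}
\end{equation}

Let $n\ge1$. Splitting the convolution integral at $t/2$ shows that
\[\|f_1*f_2\|_{(n+1)}\le C\|f_1\|_{(n+1)}\|f_2\|_{(n+1)}\,.\]
By (\ref{small}) and Lemma \ref{split}, $\|k^\sharp\|_{(n+1)}\le C\kappa^2$.
Hence the series $r=k^\sharp+k^\sharp*k^\sharp+\cdots$ converges, with
$\|r\|_{(n+1)}\le C\kappa^2$. As $\alpha$ is bounded, iteration of (\ref{renew})
yields
\[\alpha=\alpha(0)e_\mu+e_\mu*\rho\,,\qquad\rho=q+\alpha(0)r+r*q\,,\]
and $\|\rho\|_{(n+1)}\le C\kappa^2$. By (\ref{dec}) this is (\ref{law}) with
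\[a=\alpha(0)+\langle\rho\rangle\,,\qquad b=-\rho^\sharp\,.\]
Lemma \ref{split} with $p=n+1$ gives $|a-1|\le C\kappa^2$ and
$\|b\|_{(n)}\le C\kappa^2$.

For $n=0$ take $a=\alpha(0)$, and let $b$ be the last two terms of
(\ref{renew}). Since $|e_\mu|\le1$ and $|\alpha|\le\sup|g|$, (\ref{small}) and
Lemma \ref{split} give
\[|b(\kappa,t)|\le C\kappa^2
\Bigl(1+\int_0^t\frac{\min(1+s,T)}{(1+s)^2}\,ds\Bigr)\,.\]
The integral is at most $\min(t,1+\log T)$, which proves (\ref{rest}) in this
case too.\qed

\end{document}
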